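\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\prune}{prune}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Computing Distance Sketches in Distributed Networks in a Single Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Distance sketches let two nodes of a network estimate the distance between them by comparing two short labels. Das Sarma, Dinitz, and Pandurangan proved that a network with small messages can build its own Thorup-Zwick sketches, of stretch $2k-1$ and expected size $O(kn^{1/k})$, in $O(kn^{1/k}S\log n)$ rounds, where $S$ is the shortest-path diameter. Their algorithm runs $k$ phases of queued Bellman-Ford explorations, coordinated by a leader through a spanning tree and echo messages.

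We give a shorter, self-contained proof of this theorem. As in the computation of least-element lists, every node repeats one step: it merges the tables of its neighbors into its own and deletes the dominated entries. One extremal choice bounds the stretch, one inequality bounds the size both in expectation and with high probability, and one integer per node detects termination. The proof also removes the factor $k$ from the round and message bounds.
\end{abstract}

\section{Introduction}

Nodes of a large network often need to know how far apart they are. Running a shortest-path algorithm for each request is slow, and keeping all distances takes too much memory. A \emph{distance sketch} is a compromise: each node stores a short label, and any two labels determine an estimate of the distance between their owners. The sketches have \emph{stretch} $\alpha$ if every estimate lies between the true distance and $\alpha$ times that distance.

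Thorup and Zwick~\cite{TZ05} constructed sketches of stretch $2k-1$ and expected size $O(kn^{1/k})$ by a centralized algorithm. The main theorem of Das Sarma, Dinitz, and Pandurangan~\cite[Theorems~1.1 and~3.8]{DDP11} says that the network can do the construction itself. Their algorithm uses $O(kn^{1/k}S\log n)$ rounds and $O(kn^{1/k}S|E|\log n)$ messages in the CONGEST model, where $S$ is the number of hops that shortest paths may need. The sketches have $O(kn^{1/k}\log n)$ words with high probability and $O(kn^{1/k})$ words in expectation, and the nodes need not know $S$.

Much of their proof deals with coordination. The $k$ levels of the Thorup-Zwick hierarchy are handled one after another, explorations within a level compete for edges, and the end of each level has to be detected and announced. We show that this coordination can be dropped.

\subsection{Our Contributions}

We prove the following statement, which contains the theorem of~\cite{DDP11}. The model is the same, and is described in Section~\ref{sec:model}.

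\begin{theorem}\label{thm:main}
Let $k\ge1$ be an integer. There is a distributed algorithm, not given $S$, in which all nodes halt within $O(n^{1/k}S\log n)$ rounds and $O(n^{1/k}S|E|\log n)$ messages are sent. With high probability its output sketches have stretch $2k-1$ and $O(n^{1/k}\log n)$ words each. Every sketch has expected size $O(kn^{1/k})$ words.
\end{theorem}

Each node draws a random level and keeps a table of nodes and distances. It repeatedly merges in the tables of its neighbors, discarding a node whenever it knows of a higher-level node that is at least as close. It stops at iteration $t$ if the latest change it has heard of took place at an iteration $\tau$ with $t\ge 3\tau+2$.

The analysis, in Section~\ref{sec:main}, consists of four short lemmas and uses nothing from outside except the inequalities of Markov and Jensen. It is simpler than the level-by-level proofs in three ways.
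\begin{itemize}
\item The analysis of the sketches needs no pivots, no induction over levels, and no assumption that distances are distinct. A single estimate gives the expected size, the high-probability size, and the load on the edges.
\item The algorithm has no phases, clusters, or queues. Each table has an explicit description after every iteration, so there are no message delays to analyze.
\item Termination needs no leader election, spanning tree, or acknowledgments. A highest-level node, which is in the tables anyway, does the work of the leader, and only in the analysis.
\end{itemize}

\section{Related Work and Model}

\subsection{Related Work}

Applications of sketches are surveyed in~\cite{DDP11}, which also builds sketches with slack on top of the main theorem. We do not revisit those extensions. Dinitz and Nazari~\cite{DN19} keep the $k$ phases when they carry the construction to other models. Lenzen and Patt-Shamir~\cite{LP13} (see also~\cite{LPP19}) build a similar hierarchy from a version of Bellman-Ford that tracks only a fixed number of nearest sources; this gives a clean bound on congestion, but treats each level as a separate instance. Another route is to store the distances to $O(kn^{1/k}\log n)$ random sets, as in Matou\v{s}ek's embedding~\cite{Mat96} (compare~\cite{DGNP10}). Each set costs one ordinary Bellman-Ford run, but this does not give expected size $O(kn^{1/k})$, and termination must still be detected.

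The work closest to ours concerns Cohen's \emph{least-element lists}~\cite{Coh97}, in which a node remembers every node that outranks all nearer ones in a random order. Khan et al.~\cite{KKM08} compute these lists in $O(S\log n)$ rounds by merging and pruning, and Friedrichs and Lenzen~\cite{FL18} give a general theory of when pruning is compatible with Bellman-Ford. Our iteration is this method applied to Thorup-Zwick levels, viewed as ranks with many ties, and Lemma~\ref{lem:step} is an instance of that compatibility. The related all-distances sketches were used as distance oracles by Cohen et al.~\cite{CDF13}, and Cohen~\cite{Coh15} discusses rounded ranks and computation by local updates. With sample parameter $q$ those sketches have expected size about $q(1+\ln(n/q))$, which for $q=n^{1/k}$ and fixed $k\ge2$ is a logarithmic factor more than we can afford.

The sketches we compute are the bunches of~\cite{TZ05}, and we claim no new tradeoff between size and stretch. The idea of revealing levels in order of distance is from that paper, and Lemma~\ref{lem:stretch} is an extremal form of its inductive argument. Weighing a random level against a distance is also the idea behind random-shift spanners~\cite{EN17,FGV21}. Stopping after a long enough quiet period goes back to Szymanski, Shi, and Prywes~\cite{SSP85} and Peleg~\cite{Pel90}; Almeida, Baquero, and Cunha~\cite{ABC12} give such rules for breadth-first search from all nodes. Lemma~\ref{lem:stop} shows that a rule of this kind works for pruned, weighted tables.

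\subsection{Model and Notation}\label{sec:model}

We use the CONGEST model~\cite{Pel00}. The network is a connected undirected graph $G=(V,E)$ with $n\ge2$ nodes and nonnegative, polynomially bounded edge weights $\omega(u,v)$. A \emph{word} has $O(\log n)$ bits and can hold an identifier or a distance. The nodes start together and work in synchronous rounds, in each of which an edge carries at most one word in each direction. A node initially knows its own distinct identifier, the weights of its edges, the parameter $k$, and a common estimate $N$ with $n\le N=O(n)$.

Let $d(u,v)$ be the weighted distance. Let $d_t(u,v)$ be the least weight of a walk from $u$ to $v$ with at most $t$ edges, or $\infty$ if there is none; when it is finite, $v$ is \emph{within $t$ hops} of $u$. The \emph{shortest-path diameter} $S$ is the least $t$ with $d_t=d$. Thus $1\le S<n$, and any two nodes are within $S$ hops of each other.

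``With high probability'' means with probability at least $1-n^{-c}$, for any constant $c\ge1$ fixed in advance. Logarithms are to base $2$. We assume $k\le\lceil\log N\rceil$, since Theorem~\ref{thm:main} for $k=\lceil\log N\rceil$, where $n^{1/k}\le2$, implies it for all larger $k$.

\section{Distributed Sketches}\label{sec:main}

We first define the sketches and bound their size and stretch. We then show how to compute them, and finally when to stop.

\subsection{Thorup-Zwick Construction}

Put $p=N^{-1/k}$. Every node $w$ independently draws a \emph{level} $\ell(w)\in\{0,\dots,k-1\}$ with $\Pr[\ell(w)\ge i]=p^i$ for $0\le i\le k-1$. For $t\ge0$, the \emph{table} $L_t(u)$ consists of the pairs $(w,d_t(u,w))$ such that $w$ is within $t$ hops of $u$ and
\begin{equation}\label{eq:def}
d_t(u,z)>d_t(u,w)\quad\text{for every node $z$ with }\ell(z)>\ell(w).
\end{equation}
The \emph{sketch} of $u$ is $L(u)=L_S(u)$. It is defined by true distances, and $L_t(u)=L(u)$ for all $t\ge S$. From $L(u)$ and $L(v)$ we compute the estimate
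\[
d'(u,v)=\min\{\,d(u,w)+d(v,w) : w\text{ appears in both }L(u)\text{ and }L(v)\,\}.
\]

\begin{lemma}\label{lem:size}
For all $u$ and $t$ we have $\E\bigl[2^{p|L_t(u)|/2}\bigr]\le2^k$. Consequently $\E|L_t(u)|\le 2k/p$, and $\Pr\bigl[\,|L_t(u)|>2(k+x)/p\,\bigr]\le2^{-x}$ for all $x\ge0$.
\end{lemma}
\begin{proof}
Fix an ordering of $V$ by nondecreasing $d_t(u,\cdot)$, and reveal the levels in this order. Let $M$ be the highest level seen so far, initially $0$. Call a node a \emph{record} if its level is at least the current $M$, and let $X$ count the records so far. By~\eqref{eq:def}, every node of $L_t(u)$ is a record.

Consider $\Phi=(1+p/2)^X\,2^{-M}$, which starts at $1$ and changes only at records. While $M<k-1$, a record raises $M$ with conditional probability $p$, so it multiplies $\Phi$ in expectation by at most $(1+p/2)(1-p/2)\le1$. Once $M=k-1$, the next node is a record with probability $p^{k-1}$, so it multiplies $\Phi$ in expectation by $1+p^k/2=1+\frac1{2N}$. At the end, therefore, $\E\Phi\le(1+\frac1{2N})^n<2$. Since $2^{p/2}\le1+p/2$, we have $2^{pX/2}\le2^{k-1}\Phi$, which proves the first claim. Jensen's and Markov's inequalities give the other two.
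\end{proof}

\begin{lemma}\label{lem:stretch}
For every choice of levels and all $u,v\in V$, we have $d(u,v)\le d'(u,v)\le(2k-1)\,d(u,v)$.
\end{lemma}
\begin{proof}
The lower bound is the triangle inequality. Let $\delta=d(u,v)$, and call a node $w$ \emph{close} if $\min\{d(u,w),d(v,w)\}\le\ell(w)\,\delta$. For example, $u$ is close. Choose a close node $w$ whose level $i$ is as high as possible. It is at distance at most $i\delta$ from one of $u,v$, and so at most $(i+1)\delta$ from the other. A node of higher level is not close, so it is at distance more than $(i+1)\delta$ from both. Hence $w$ appears in both sketches, and $d'(u,v)\le(2i+1)\delta\le(2k-1)\delta$.
\end{proof}

The proof also recovers the $O(k)$ lookups per query of~\cite{TZ05}. If, say, $d(u,w)\le i\delta$, then any nearest level-$i$ node of $L(u)$ is close as well and can replace $w$. So it suffices to try one nearest node of each level from each sketch.

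\subsection{Distributed Algorithm}\label{sec:alg}

An \emph{entry} is a pair $(w,a)$ of a node and a number. It is stored and sent together with $\ell(w)$, in $O(1)$ words. We say that $(z,b)$ \emph{beats} $(w,a)$ if
\[
z=w\ \text{ and }\ b<a,\qquad\text{or}\qquad \ell(z)>\ell(w)\ \text{ and }\ b\le a.
\]
This is a strict partial order, and it is unaffected by adding the same amount to $a$ and $b$. For a finite set $Y$ of entries, let $\prune(Y)$ consist of those that no entry of $Y$ beats, and let $Y+x=\{(w,a+x):(w,a)\in Y\}$.

\begin{lemma}\label{lem:step}
For every node $u$ we have $L_0(u)=\{(u,0)\}$ and, for $t\ge0$,
\[
L_{t+1}(u)=\prune\Bigl(L_t(u)\ \cup\bigcup_{v:\,uv\in E}\bigl(L_t(v)+\omega(u,v)\bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
Let $W_t(u)$ be the set of entries $(w,a)$ such that some walk from $u$ to $w$ has weight $a$ and at most $t$ edges. Then $W_0(u)=\{(u,0)\}$, the definition of the tables says that $L_t(u)=\prune(W_t(u))$, and
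\[
W_{t+1}(u)=W_t(u)\ \cup\bigcup_{v:\,uv\in E}\bigl(W_t(v)+\omega(u,v)\bigr).
\]
Replacing each $W_t$ on the right by $L_t$ removes only entries that are beaten by an entry that remains. By transitivity, this does not change the result of pruning the union.
\end{proof}

Let $Q=\lceil 2(k+(c+2)\log N)/p\rceil=O(n^{1/k}\log n)$. Call the levels \emph{good} if $|L_t(u)|\le Q$ for all $u$ and $t$. Only the at most $n^2$ tables with $t\le S$ matter, so by Lemma~\ref{lem:size} and a union bound the levels are good with probability at least $1-n^{-c}$.

The algorithm runs in \emph{iterations} of a fixed length of $O(Q)$ rounds, enough to send $Q$ entries and one more word over an edge. In each iteration every node sends its table to its neighbors and applies Lemma~\ref{lem:step}. If the levels are good then all tables fit, and after $S$ iterations every node holds its sketch. When $S$ is known, this is the whole algorithm.

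\subsection{Termination Detection}\label{sec:termination}

When $S$ is unknown, each node also passes on the time of the latest change it has heard of. Say that $u$ \emph{changes} at iteration $t\ge1$ if $L_t(u)\ne L_{t-1}(u)$. Put $\tau_0(u)=0$. For $t\ge 1$, let $\tau_t(u)=t$ if $u$ changes at iteration $t$, and otherwise let $\tau_t(u)$ be the maximum of $\tau_{t-1}$ over $u$ and its neighbors. Nothing changes after iteration $S$, so $\tau_t(u)\le S$. News travels one hop per iteration, so $\tau_t(u)\ge j$ whenever a node within $t-j$ hops of $u$ changes at iteration $j\le t$.

\begin{lemma}\label{lem:stop}
If $t\ge3\tau_t(u)+2$ for some node $u$, then $L_j(v)=L(v)$ for all $v\in V$ and all $j\ge t$.
\end{lemma}
\begin{proof}
Let $s=\tau_t(u)$. Then $L_t(u)=L_s(u)$, and since $t-(s+1)\ge2s+1$,
\begin{equation}\label{eq:quiet}
\text{no node within $2s+1$ hops of $u$ changes at iteration $s+1$.}
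\end{equation}
Let $r$ have the highest level among the nodes within $t$ hops of $u$. By~\eqref{eq:def} it appears in $L_t(u)=L_s(u)$, so it is within $s$ hops of $u$.

Suppose that some node $y$ is at hop distance exactly $s+1$ from $r$. Then $y$ is within $2s+1$ hops of $u$. The nodes within $s+1$ hops of $y$ are therefore within $3s+2\le t$ hops of $u$, and none has a higher level than $r$. So $r$ appears in $L_{s+1}(y)$ but not in $L_s(y)$, contradicting~\eqref{eq:quiet}.

As $G$ is connected, every node is thus within $s$ hops of $r$, and within $2s$ hops of $u$. By~\eqref{eq:quiet} no node at all changes at iteration $s+1$, and by Lemma~\ref{lem:step} none changes later.
\end{proof}

Algorithm~\ref{alg:main} is the complete protocol. A node that halts outputs its current table and sends nothing more.

\begin{algorithm}[ht]
\caption{Pruned Bellman-Ford for node $u$}\label{alg:main}
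\DontPrintSemicolon
Draw $\ell(u)$, and set $L\leftarrow\{(u,0)\}$ and $\tau\leftarrow0$\;
\For{$t=1,2,\dots$}{
Send $(L,\tau)$ to all neighbors, and receive $(L^v,\tau^v)$ from each neighbor $v$\;
\lIf{some neighbor sent nothing}{halt}
$L\leftarrow\prune\bigl(L\cup\bigcup_v(L^v+\omega(u,v))\bigr)$\;
$\tau\leftarrow t$ if $L$ has just changed, and $\tau\leftarrow\max\{\tau,\max_v\tau^v\}$ otherwise\;
\lIf{$t\ge3\tau+2$ or $|L|>Q$}{halt}
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
No node ever sends more than $Q$ entries in an iteration, and a node updates only after hearing from all its neighbors. So by Lemma~\ref{lem:step} and induction, a node $u$ that updates in iteration $t$ then holds $L_t(u)$ and $\tau_t(u)$.

Let $t_0$ be the first iteration in which a node halts. Since $\tau\le S$, we have $t_0\le3S+2$. The neighbors of a halted node halt at most one iteration later, so all nodes halt by iteration $4S+2$. This takes $O(SQ)=O(n^{1/k}S\log n)$ rounds, with at most $2|E|$ messages in each.

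Every node $u$ updates in iteration $t_0$, so it outputs $L_t(u)$ for some $t\ge t_0$. If the levels are good, the first halt is caused by the test $t\ge3\tau+2$, and by Lemma~\ref{lem:stop} every node $u$ outputs $L(u)$. These sketches have at most $Q$ entries each, and stretch $2k-1$ by Lemma~\ref{lem:stretch}. If the levels are not good, an output still has at most $n$ entries. By Lemma~\ref{lem:size}, the expected number of entries is thus at most $2k/p+n\cdot n^{-c}=O(kn^{1/k})$.
\end{proof}

One may prefer sketches that are always correct and a running time that holds with high probability. For this, drop the test $|L|>Q$, end each transmission with a marker, and let a node update as soon as all its neighbors' transmissions for the current iteration have arrived. A halted node sends one STOP message in place of silence. The same proof shows that every node $u$ always outputs $L(u)$, and for good levels induction on $t$ shows that iteration $t$ is over everywhere by round $O(tQ)$.

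\section{Conclusions}

A Thorup-Zwick bunch is the set of unbeaten entries in a partial order that is preserved along edges. This lets a network compute all levels with one Bellman-Ford iteration, run to its fixed point, and the history of the tables shows when that point has been reached. The theorem of Das Sarma, Dinitz, and Pandurangan follows, with a factor $k$ to spare in rounds and messages. The remaining factor $\log n$ comes from making every iteration long enough for the largest table. It would be interesting to know whether an equally simple algorithm runs in $O(kn^{1/k}S)$ rounds.

\end{document}
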